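# The list edge-colouring conjecture for series-parallel multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the list edge-colouring conjecture, in its online form, for every multigraph each of whose blocks is bipartite, is series-parallel, or has at most four vertices. This settles the conjecture for series-parallel multigraphs, for which we also show that the Alon–Tarsi number of the line graph equals the chromatic index. The theorem contains the result of McDonald and Puleo on simple graphs whose odd cycles pairwise share at most one edge, and it gives the extension to multigraphs that they asked for.

## 1. Introduction

Multigraphs are finite and loopless. We write $E(v)$ for the set of edges at $v$, and $d(v)=|E(v)|$. A multigraph is *series-parallel* if it has no $K_4$ minor. The list edge-colouring conjecture says that the list chromatic index $\chi'_\ell(G)$ equals the chromatic index $\chi'(G)$ for every multigraph $G$.

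### Previous results

McDonald and Puleo [12] proved the conjecture for the class $\mathcal G^*$ of simple graphs in which any two odd cycles share at most one edge. They showed that each block of such a graph is bipartite, is $K_4$, or is a theta graph $\Theta_{1,p_1,\dots,p_r}$ with all $p_i$ even. They left open the extension to multigraphs whose underlying simple graph lies in $\mathcal G^*$.

The closest other known cases are the following.

* Bipartite multigraphs (Galvin [6]).
* Multigraphs with no odd cycle longer than 3, that is, those with perfect line graphs (Peterson and Woodall [14]). This was recently extended beyond line graphs, to all claw-free perfect graphs [13].
* Multigraphs whose underlying graph is a cycle (Woodall [19]) or, more generally, a bipartite graph plus one edge (Plantholt and Tipnis [15]).
* Planar multigraphs that are $k$-regular and $k$-edge-colourable (Ellingham and Goddyn [3]).
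* *Simple* series-parallel graphs (Juvan, Mohar and Thomas [9]), and some related classes of simple graphs that allow $K_4$ blocks (Hetherington and Woodall [7]).

Complete graphs form a separate line of work; see [8].

Seymour [18] determined the chromatic index of series-parallel multigraphs. Fernandes and Thomas [5] studied the list version and recorded it as open when parallel edges are allowed. I know of no later solution.

### New results

Let $f:E(G)\to\mathbb N$. The multigraph $G$ is *$f$-edge-choosable* if it can be properly edge-coloured from any lists of sizes $f(e)$.

In the online version, Lister repeatedly marks a nonempty set of uncoloured edges, and Painter colours a matching of marked edges. We call $G$ *$f$-edge-paintable* if Painter can ensure that each edge $e$ is coloured no later than the $f(e)$-th time it is marked.

Fix an order on $E(G)$ and put
$$P_G=\prod_{v\in V(G)}\ \prod_{\substack{e,e'\in E(v)\\ e<e'}}(x_e-x_{e'}).$$
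We call $G$ *$f$-AT* if $P_G$ contains, with nonzero coefficient, a monomial in which each $x_e$ has exponent less than $f(e)$.

If a polynomial contains such a monomial, then so does each of its divisors. The graph polynomial of the line graph divides $P_G$. Hence the theorems of Alon and Tarsi [1] and Schauz [17] give
$$f\text{-AT}\ \Longrightarrow\ f\text{-edge-paintable}\ \Longrightarrow\ f\text{-edge-choosable}.$$
Let $\chi'_{AT}(G)$ and $\chi'_P(G)$ be the least constant values of $f$ with the first and second property, respectively. Then $\chi'\le\chi'_\ell\le\chi'_P\le\chi'_{AT}$.

As in [12, 14], we use smaller lists at one vertex $v$:
$$f_{k,v}(e)=\begin{cases}d(v)&\text{if }e\in E(v),\\ k&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Let $G$ be a $k$-edge-colourable multigraph, $k\ge1$, in which each block*

1. *is series-parallel, or*
2. *has at most four vertices, or*
3. *is bipartite, or*
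4. *is a subgraph of a $k$-regular $k$-edge-colourable planar multigraph.*

*Then $G$ is $f_{k,v}$-edge-paintable for every vertex $v$. If every block is of kind 1, 2 or 4, then $G$ is $f_{k,v}$-AT for every $v$.*

The main contribution is kind 1. Kind 3 is Galvin's argument, and kinds 2 and 4 need only a short addition to [3].

Let $\mathcal C$ be the class of multigraphs whose blocks are all of kinds 1–3.

**Corollary 2.**

(a) *Every $G\in\mathcal C$ satisfies $\chi'_P(G)=\chi'_\ell(G)=\chi'(G)$. In particular, this holds for every multigraph whose underlying simple graph lies in $\mathcal G^*$.*

(b) *Every series-parallel multigraph satisfies $\chi'_{AT}(G)=\chi'_P(G)=\chi'_\ell(G)=\chi'(G)$.*

(c) *If $G\in\mathcal C$ is $(p:q)$-edge-colourable, then it is $(p:q)$-edge-choosable. In particular, $G$ is $(m\chi'(G):m)$-edge-choosable for all $m\ge1$.*

(d) *If $G$ is connected and all its blocks except one block $H$ are of kinds 1–3, then $\chi'_\ell(G)=\max\{\chi'_\ell(H),\chi'(G)\}$.*

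In (c), each edge must receive $q$ colours, with disjoint sets on adjacent edges. The colours come from a common set of size $p$, or from arbitrary lists of size $p$, respectively.

McDonald and Puleo obtained the paintability and $(m\chi':m)$ conclusions for simple graphs in $\mathcal G^*$ with $\Delta\ge4$, and showed that their kernel method fails for $\Delta=3$. Corollary 2 has no degree restriction.

### Method

A coefficient of a polynomial can be written as a signed sum over colourings, and the difficulty is cancellation. We multiply $P_G$ by an auxiliary polynomial, built along a series-parallel decomposition. The multiplier keeps only those colourings whose colour sets intersect in the same pattern as in one fixed colouring. We show that the resulting sum does not cancel and that the multiplier has small enough degree.

## 2. Algebraic tools

Fix $k\ge1$ and $K=\{1,\dots,k\}$. All polynomials have rational coefficients. For $x\in K$ and $S,T\subseteq K$, put
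$$\nu(x)=\prod_{y\in K\setminus\{x\}}(x-y),\qquad R(S,T)=\prod_{x\in S}\prod_{y\in T}(x-y).$$
Empty products equal 1. Note that $R(S,T)\neq0$ exactly when $S$ and $T$ are disjoint.

For a polynomial $F$ in $n$ variables and $c\in K^n$, define
$$w_F(c)=\frac{F(c)}{\prod_{i=1}^n\nu(c_i)},\qquad \operatorname{ex}(F)=\deg F-(k-1)n .$$
We use the standard coefficient formula [10, 11, 16]:
$$\text{if }\operatorname{ex}(F)\le0,\text{ then the coefficient of }\prod_i x_i^{k-1}\text{ in }F\text{ is }\sum_{c\in K^n}w_F(c).\tag{1}$$
Indeed, by Lagrange interpolation, $\sum_{x\in K}x^r/\nu(x)$ is $0$ for $r<k-1$ and is $1$ for $r=k-1$. Every other monomial of $F$ has some exponent below $k-1$.

**Lemma 3.** *Let $v$ be a vertex of $G$ of degree $a\le k$. Let $F$ be a multiple of $P_G$ in $n$ variables, which include all $x_e$ with $e\in E(G)$. Suppose that $\operatorname{ex}(F)\le-a(k-a)$ and*
$$\sum_{c\in K^n}w_F(c)\prod_{e\in E_G(v)}\ \prod_{y=a+1}^k(c_e-y)\ne0.\tag{2}$$
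*Then $G$ is $f_{k,v}$-AT.*

*Proof.* By (1), the polynomial $F\cdot\prod_{e\in E_G(v)}\prod_{y=a+1}^k(x_e-y)$ contains $\prod_i x_i^{k-1}$. By the degree bound, only the leading term $\prod_{e\in E_G(v)}x_e^{k-a}$ of the second factor can contribute to this monomial. So $F$ contains the monomial with exponent $a-1$ on $E_G(v)$ and $k-1$ elsewhere. Since $P_G$ divides $F$, the lemma follows. ∎

### Polynomials in sets

For $r\ge1$, let $p_r(S)=\sum_{x\in S}x^r$. A *set polynomial* in variable sets $S_1,\dots,S_n\subseteq K$ is a polynomial in the quantities $p_r(S_i)$. Its degree is computed by giving $p_r$ degree $r$. The variable sets will always have fixed sizes. We use two facts.

**(S1)** A polynomial of degree at most $d$ in the elements of $S_1,\dots,S_n$ that is symmetric in each set separately is a set polynomial of degree at most $d$. This is the fundamental theorem on symmetric polynomials. In particular, $R(S,T)$ is a set polynomial of degree $|S||T|$.

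**(S2)** Call a set *derived* from $S_1,\dots,S_n$ if it is obtained from them and $K$ by disjoint unions and by differences $U\setminus V$ with $V\subseteq U$. Power sums are additive and $p_r(K)$ is a constant. So a set polynomial in derived sets can be rewritten as one in $S_1,\dots,S_n$ without raising its degree.

The next lemma uses a form of Sylvester's classical single-sum formula for subresultants.

**Lemma 4.** *Fix $m,n$ and $0\le j\le\min(m,n)$. Let $g$ be a set polynomial of degree at most $d$ in one set. There is a set polynomial $\sigma(S,T)$ of degree at most $d+(m-j)(n-j)$ such that, whenever $|S|=m$ and $|T|=n$,*
$$\sigma(S,T)=\begin{cases}0&\text{if }|S\cap T|>j,\\ g(S\cap T)\,R(S\setminus T,\,T\setminus S)&\text{if }|S\cap T|=j.\end{cases}$$

*Proof.* Put
$$\sigma(S,T)=\sum_{J\subseteq S,\ |J|=j}g(J)\,\frac{R(S\setminus J,\,T)}{R(S\setminus J,\,J)}.$$
First regard the elements of $S$ and $T$ as independent indeterminates. Then $\sigma$ is symmetric in each set. Let $V$ be the Vandermonde product of the variables in $S$. Every denominator divides $V$, so $V\sigma$ is a polynomial. It is alternating in $S$, and hence divisible by $V$. Thus $\sigma$ is a polynomial of degree at most $d+(m-j)n-(m-j)j$, and (S1) applies.

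Now let $S,T\subseteq K$. The term indexed by $J$ vanishes unless $S\cap T\subseteq J$. If $|S\cap T|>j$, every term vanishes. If $|S\cap T|=j$, only the term $J=S\cap T$ remains, and it has the stated value. ∎

## 3. Series-parallel networks

A *network* is a multigraph with two distinct terminals $s,t$. *Series-parallel networks* are built from single edges by two operations on disjoint networks $(N_1,s_1,t_1)$ and $(N_2,s_2,t_2)$.

* *Series composition* identifies $t_1$ with $s_2$. The new terminals are $s_1,t_2$.
* *Parallel composition* identifies $s_1$ with $s_2$ and $t_1$ with $t_2$. These two vertices are the new terminals.

The *boundary* of a proper edge-colouring $c:E(N)\to K$ is the pair of colour sets $\partial c=(c(E(s)),c(E(t)))$.

The *cells* of a tuple of $n$ subsets of $K$ are the $2^n$ regions of its Venn diagram, some of which may be empty. The *type* of the tuple is the list of the sizes of its cells. Two tuples have the same type exactly when a permutation of $K$ carries one to the other.

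The cells of a pair $(A,B)$ are
$$Z_1=A\cap B,\quad Z_2=A\setminus B,\quad Z_3=B\setminus A,\quad Z_4=K\setminus(A\cup B).$$
If $(A,B)$ has type $\tau$, put
$$D(A,B)=\prod_{i<j}R(Z_i,Z_j)\ne0,\qquad \delta(\tau)=\sum_{i<j}|Z_i||Z_j|.$$
A set *splits* a pair of distinct colours $\{x,y\}$ if it contains exactly one of them. Thus $D(A,B)$ has one factor $\pm(x-y)$ for each pair split by $A$ or by $B$, and no other factors.

**Proposition 5.** *Let $N$ be a series-parallel network with a proper edge-colouring $c_0:E(N)\to K$, and let $\tau$ be the type of $\partial c_0$. Let $g$ be a set polynomial of degree at most $d$ in the four cells of $(A,B)$. Then there is a multiple $F\in\mathbb Q[x_e:e\in E(N)]$ of $P_N$ such that $\operatorname{ex}(F)\le d-\delta(\tau)$ and, for all $A,B\subseteq K$,*
$$\sum_{\substack{c\text{ proper}\\ \partial c=(A,B)}}w_F(c)=\begin{cases}g/D(A,B)&\text{if }(A,B)\text{ has type }\tau,\\0&\text{otherwise.}\end{cases}$$

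*Proof.* We use induction on $|E(N)|$.

Suppose $N$ is a single edge. Then $P_N=1$, and the pairs of type $\tau$ are those with $A=B=\{x\}$. For these, $D(A,B)=\nu(x)$ and $\delta(\tau)=k-1$. By (S2), $g$ is given by a polynomial of degree at most $d$ in $x$. Take this polynomial as $F$.

Now let $N$ be a composition of $N_1$ and $N_2$. For a proper edge-colouring $c$ of $N$, write
$$\omega(c)=(A_1,B_1,A_2,B_2),$$
where $(A_i,B_i)$ is the boundary of the restriction of $c$ to $N_i$. Let $\omega_0=\omega(c_0)$, and let $\tau_1,\tau_2$ be the types of its two pairs. For any quadruple $\omega=(A_1,B_1,A_2,B_2)$ of subsets of $K$, define $A,B,\Gamma$ as follows.

| composition | $A$ | $B$ | $\Gamma$ |
|---|---|---|---|
| series | $A_1$ | $B_2$ | $R(B_1,A_2)$ |
| parallel | $A_1\cup A_2$ | $B_1\cup B_2$ | $R(A_1,A_2)\,R(B_1,B_2)$ |

Proper colourings of $N_1$ and $N_2$ combine to a proper colouring of $N$ exactly when $\Gamma\ne0$. The boundary of the combined colouring is then $(A,B)$. For a multiple $F$ of $P_N$, put
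$$[F](\omega)=\sum_{c\text{ proper},\ \omega(c)=\omega}w_F(c).$$

A *stage* consists of three things:

* a set $\Omega$ of quadruples that contains $\omega_0$ and is invariant under permutations of $K$;
* a family of *available sets*, each a specified union of cells of $\omega$ whose size is constant on $\Omega$;
* a formal product $\Phi$ of factors $R(S,T)^{\pm1}$, where $S$ and $T$ are available and are disjoint on $\Omega$.

We write $\deg\Phi$ for the corresponding sum of the numbers $\pm|S||T|$. A stage is required to satisfy the following condition.

> $(*)$ For every $b\ge0$ and every set polynomial $h$ of degree at most $b$ in the available sets, there is a multiple $F$ of $P_N$ with $\operatorname{ex}(F)\le b+\deg\Phi$ such that $[F]=\Phi h$ on $\Omega$ and $[F]=0$ outside $\Omega$.

By (S2), sets that are derived from available sets on $\Omega$ may also be declared available, and we always do so. By linearity, it suffices to check $(*)$ when $h$ is a product of power sums.

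**Step 1: the initial stage.** Let $\Omega$ consist of the quadruples for which $\Gamma\ne0$ and $(A_i,B_i)$ has type $\tau_i$ for $i=1,2$. Make the cells of $(A_1,B_1)$ and the cells of $(A_2,B_2)$ available. Put
$$\Phi=\frac{\Gamma}{D(A_1,B_1)\,D(A_2,B_2)}.$$

To check $(*)$, write $h=h_1h_2$, where $h_i$ involves only the cells of $(A_i,B_i)$ and $\deg h_1+\deg h_2\le b$. Apply the induction hypothesis to $N_i$ and $h_i$ to obtain $F_i$. Let
$$\widetilde\Gamma=\prod_{z}\ \prod_{e\in E_{N_1}(z)}\ \prod_{e'\in E_{N_2}(z)}(x_e-x_{e'}),$$
where $z$ runs over the identified vertices. Then $P_N=\pm P_{N_1}P_{N_2}\widetilde\Gamma$, and $\widetilde\Gamma$ takes the value $\Gamma$ at each pair of proper colourings of $N_1$ and $N_2$. Hence $F=F_1F_2\widetilde\Gamma$ is a multiple of $P_N$ with the required values $[F]$. Also
$$\operatorname{ex}(F)\le b-\delta(\tau_1)-\delta(\tau_2)+\deg\widetilde\Gamma=b+\deg\Phi .$$

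**Step 2: refining a stage.** Let $(S_1,T_1),\dots,(S_r,T_r)$ be pairs of available sets such that $\sum_i|S_i\cap T_i|$ is constant on $\Omega$. Let $j_i$ be the value of $|S_i\cap T_i|$ at $\omega_0$. We claim that the following changes give a new stage:

* restrict $\Omega$ to the quadruples with $|S_i\cap T_i|=j_i$ for all $i$;
* make every $S_i\cap T_i$ available;
* multiply $\Phi$ by $\prod_iR(S_i\setminus T_i,\,T_i\setminus S_i)$.

To check $(*)$, write $h=h_0\prod_ig_i(S_i\cap T_i)$, where $h_0$ involves only the previously available sets. Let $\sigma_i$ be given by Lemma 4 for $g_i$ and $j_i$. Apply $(*)$ for the old stage to $h_0\prod_i\sigma_i(S_i,T_i)$.

At a discarded quadruple, some $|S_i\cap T_i|$ exceeds $j_i$, because the sum of these sizes is constant. So the product vanishes there. At a retained quadruple, it equals $h\prod_iR(S_i\setminus T_i,T_i\setminus S_i)$. Its degree is at most $b+\sum_i(|S_i|-j_i)(|T_i|-j_i)$, and the last sum is exactly the increase in $\deg\Phi$. This proves the claim.

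One special case will be used repeatedly. Let $S,T,U$ be available, with $S,T\subseteq U$. To *cross $S$ and $T$ in $U$* is to refine with the two pairs $(S,T)$ and $(S,U\setminus T)$. Their intersection sizes sum to the constant $|S|$. Crossing makes $S\cap T$ and $S\setminus T$ available, and it multiplies $\Phi$ by
$$R(S\setminus T,\,T\setminus S)\;R\bigl(S\cap T,\,U\setminus(S\cup T)\bigr).$$
This product has exactly one factor $\pm(x-y)$ for each pair $\{x,y\}\subseteq U$ that is split by both $S$ and $T$.

**Step 3: reaching a final stage.** Fix a stage and $\omega\in\Omega$. The *exponent* of a pair of colours $\{x,y\}$ is the number of factors $\pm(x-y)$ belonging to that pair in the numerator of $\Phi$, minus the number in the denominator. We construct a stage with the following property.

> $(**)$ All cells of $\omega$ are available. Every pair of colours has exponent $0$ or $-1$. Every pair split by $A$ or by $B$ has exponent $-1$.

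*Series composition.* On the initial $\Omega$, the sets
$$C=B_1,\qquad C'=A_2,\qquad M=K\setminus(C\cup C')$$
are available and partition $K$. The sets $A\cap C$, $A\setminus C$, $B\cap C'$ and $B\setminus C'$ are also available. Perform these crossings in order.

1. Cross $A\setminus C$ and $M$ in $C'\cup M$. This makes $A\cap M$ and $A\cap C'$ available.
2. Cross $B\setminus C'$ and $M$ in $C\cup M$. This makes $B\cap M$ and $B\cap C$ available.
3. For each $U\in\{C,C',M\}$, cross $A\cap U$ and $B\cap U$ in $U$.

All cells are now available. For a pair of colours, let $\alpha=1$ if $A$ splits it and $\alpha=0$ otherwise. Define $\beta$ in the same way for $B$. The exponents are as follows.

| location of the two colours | initial exponent | increase | final exponent |
|---|---|---|---|
| in the same one of $C,C',M$ | $-\alpha-\beta$ | $\alpha\beta$ | $-\max(\alpha,\beta)$ |
| one in $C$, one in $C'$ | $1-2$ | $0$ | $-1$ |
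| one in $C'$, one in $M$ | $-\alpha-1$ | $\alpha$ | $-1$ |
| one in $C$, one in $M$ | $-1-\beta$ | $\beta$ | $-1$ |

Thus $(**)$ holds.

*Parallel composition.* On the initial $\Omega$ we have $A_1\cap A_2=B_1\cap B_2=\varnothing$, so $A$ and $B$ are available. Put $A_0=K\setminus A$, $B_0=K\setminus B$, and $V_{ij}=A_i\cap B_j$ for $i,j\in\{0,1,2\}$. These nine sets are the only cells that can be nonempty.

Refine once, using the following three pairs of available sets:
$$\begin{aligned}
S_1&=A_1\setminus B_1=V_{10}\cup V_{12}, & T_1&=B_2\setminus A_2=V_{02}\cup V_{12},\\
S_2&=A_2\setminus B_2=V_{20}\cup V_{21}, & T_2&=B_1\setminus A_1=V_{01}\cup V_{21},\\
S_3&=S_1\cup S_2, & T_3&=B_0=V_{00}\cup V_{10}\cup V_{20}.
\end{aligned}$$
The three intersections are $V_{12}$, $V_{21}$ and $V_{10}\cup V_{20}$. They partition $S_3$, so their sizes have constant sum.

The cells $V_{11}$ and $V_{22}$ were already available. Now $V_{12}$ and $V_{21}$ are too, and the other five cells are obtained by taking differences. The refinement multiplies $\Phi$ by
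$$R(V_{10},V_{02})\;R(V_{20},V_{01})\;R(V_{12}\cup V_{21},V_{00}).\tag{3}$$

For a pair of colours, let
$$I=\{r\in\{1,2\}:A_r\text{ splits it}\},\qquad J=\{r\in\{1,2\}:B_r\text{ splits it}\}.$$
Its initial exponent is
$$\mathbf 1_{|I|=2}+\mathbf 1_{|J|=2}-|I\cup J|.$$
There are three cases.

* If $\{I,J\}=\{\{1\},\{2\}\}$, the initial exponent is $-2$. These are exactly the pairs occurring in (3), and each occurs once. Their final exponent is $-1$.
* If $I=J=\varnothing$ or $I=J=\{1,2\}$, the exponent is $0$ and does not change. Neither $A$ nor $B$ splits such a pair.
* In every other case, the exponent is $-1$ and does not change.

Thus $(**)$ holds here too.

**Step 4: completing the induction.** Take a stage satisfying $(**)$. All cell sizes are constant on $\Omega$, so $\Omega$ is the set of all quadruples with the type of $\omega_0$.

Expand every factor of $\Phi\cdot D(A,B)$ into factors $R(X,Y)^{\pm1}$, where $X$ and $Y$ are distinct nonempty cells of $\omega$. Fix an order on the cells. By $(**)$, on $\Omega$ we have
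$$\Phi\cdot D(A,B)=\varepsilon\prod_{X<Y}R(X,Y)^{-m(X,Y)},\qquad m(X,Y)\in\{0,1\}.$$
The sign $\varepsilon$ arises only from the rule $R(Y,X)=(-1)^{|X||Y|}R(X,Y)$. Since the cell sizes are fixed, **$\varepsilon$ is constant on $\Omega$**.

It follows that
$$h=\varepsilon\,g\prod_{X<Y}R(X,Y)^{m(X,Y)}$$
is a set polynomial in the available sets. Counting factors gives $\sum m(X,Y)|X||Y|=-\deg\Phi-\delta(\tau)$. So $h$ has degree at most $d-\deg\Phi-\delta(\tau)$.

By $(*)$, there is a multiple $F$ of $P_N$ with $\operatorname{ex}(F)\le d-\delta(\tau)$ such that $[F]=g/D(A,B)$ on $\Omega$ and $[F]=0$ elsewhere.

Every quadruple in $\Omega$ gives a pair $(A,B)$ of type $\tau$. By symmetry under permutations of $K$, each pair of type $\tau$ comes from the same number $\mu$ of quadruples in $\Omega$. We have $\mu>0$ because $\omega_0\in\Omega$. So $F/\mu$ has the required properties. ∎

## 4. The blocks

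**Lemma 6.** *A $k$-edge-colourable series-parallel block $G$ is $f_{k,v}$-AT for every vertex $v$.*

*Proof.* We may assume that $G$ has an edge. We use the standard fact that a series-parallel block is a series-parallel network with the ends of any chosen edge as its terminals [2, 4]. Choose an edge at $v$, and take $s=v$.

Let $a=d(v)$, and let $\tau$ be the type of the boundary of some proper $k$-edge-colouring. Put $g=R(Z_1,Z_2)R(Z_3,Z_4)$. Then
$$D(A,B)=g\cdot R(A,K\setminus A),$$
and $g$ has degree $\delta(\tau)-a(k-a)$.

Proposition 5 gives a multiple $F$ of $P_G$ with $\operatorname{ex}(F)\le-a(k-a)$. This $F$ vanishes on improper colourings, so the sum in (2) equals
$$\sum_{(A,B)\text{ of type }\tau}\frac{R(A,\{a+1,\dots,k\})}{R(A,K\setminus A)}.$$
A term is $1$ if $A=\{1,\dots,a\}$ and is $0$ otherwise. Permuting colours shows that at least one term is $1$. Lemma 3 now applies. ∎

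For planar blocks we use the sign theorem of Ellingham and Goddyn [3]: *all proper $k$-edge-colourings $c$ of a $k$-regular planar multigraph $H$ have the same sign.* The sign of $c$ is the product, over all vertices, of the sign of the permutation of colours at that vertex. Equivalently, the numbers $P_H(c)$ all have the same sign.

**Lemma 7.** *Let $G$ be a subgraph of a $k$-regular $k$-edge-colourable planar multigraph $H$. Then $G$ is $f_{k,v}$-AT for every $v\in V(G)$. In particular, this holds for every $k$-edge-colourable multigraph $G$ with at most four vertices.*

*Proof.* Let $a=d_G(v)$ and $E'=E_H(v)\setminus E_G(v)$. Define $F$ by
$$P_H=F\cdot\prod_{e\in E_G(v)}\prod_{e'\in E'}(x_e-x_{e'}).$$
Then $P_G$ divides $F$. Since $\deg P_H=(k-1)|E(H)|$, we have $\operatorname{ex}(F)=-a(k-a)$.

Suppose $c$ gives a nonzero term in (2). Then each colour occurs exactly once at every vertex other than $v$. The number of vertices of $H$ is even, since $H$ has a perfect matching. So each colour occurs an odd number of times at $v$, and hence exactly once.

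Thus $c$ is proper on $H$, with $c(E_G(v))=\{1,\dots,a\}$ and $c(E')=\{a+1,\dots,k\}$. Such colourings exist, by permuting colours. Each contributes
$$P_H(c)\Big/\prod_{x\in K}\nu(x)^{|V(H)|/2}$$
to (2). These contributions are nonzero and have the same sign, so Lemma 3 applies.

If $G$ has at most four vertices, add isolated vertices until it has four. Extend each of the $k$ colour classes of a proper colouring to a perfect matching by adding new edges. The result is a suitable $H$. ∎

The next lemma is Galvin's argument [6], in the form used in [12, 14].

**Lemma 8.** *A $k$-edge-colourable bipartite multigraph is $f_{k,v}$-edge-paintable for every vertex $v$.*

*Proof.* Let $(X,Y)$ be a bipartition with $v\in X$. Choose a proper colouring $c:E\to K$ with $c(E(v))=\{1,\dots,d(v)\}$. Draw an arc $e\to e'$ if the two edges share an end in $X$ and $c(e')>c(e)$, or if they share an end in $Y$ and $c(e')<c(e)$.

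Every edge $e$ has outdegree at most $(k-c(e))+(c(e)-1)=k-1$. If $e\in E(v)$, its outdegree is at most $(d(v)-c(e))+(c(e)-1)=d(v)-1$.

By the stable marriage theorem (see [6]), every set of marked edges contains a matching to which every other marked edge sends an arc. Painter colours this matching. Each time an edge is marked but not coloured, one of its out-neighbours is coloured. This gives the required bound. ∎

## 5. Joining the blocks

**Lemma 9.** *Let $G=G_1\cup G_2$, where $V(G_1)\cap V(G_2)=\{z\}$. Suppose that $G_i$ is $f_i$-edge-paintable for $i=1,2$. Define*
$$f(e)=\begin{cases}f_1(e)&\text{if }e\in E(G_1),\\ f_2(e)+d_{G_1}(z)&\text{if }e\in E_{G_2}(z),\\ f_2(e)&\text{otherwise.}\end{cases}$$
*Then $G$ is $f$-edge-paintable. The same statement holds with "edge-choosable" or "AT" in place of "edge-paintable".*

*Proof.* For choosability, colour $G_1$, delete the colours used at $z$ from the lists on $E_{G_2}(z)$, and colour $G_2$.

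For paintability, in each round Painter first answers the marks in $G_1$ using the strategy for $G_1$. If this colours an edge at $z$, she ignores that round's marks on $E_{G_2}(z)$. She answers the remaining marks in $G_2$ using the strategy for $G_2$. Marks are ignored in at most $d_{G_1}(z)$ rounds.

For the AT property, write
$$P_G=\pm P_{G_1}P_{G_2}\prod_{e\in E_{G_2}(z)}\ \prod_{e'\in E_{G_1}(z)}(x_e-x_{e'}).$$
Since $P_{G_1}$ is homogeneous, the part of $P_G$ of least total degree in the variables of $G_1$ is
$$\pm P_{G_1}P_{G_2}\prod_{e\in E_{G_2}(z)}x_e^{d_{G_1}(z)}.$$
The polynomials $P_{G_1}$ and $P_{G_2}$ have disjoint sets of variables, so this part contains the required monomial. ∎

**Proof of Theorem 1.** Components can be treated separately, because $f_{k,u}\le k$ for every vertex $u$. So assume that $G$ is connected. Order its blocks so that the first contains $v$ and each later block meets the union of the earlier ones in exactly one vertex. By Lemmas 6–8, each block satisfies the conclusion of the theorem at each of its vertices.

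Add the blocks one at a time. Let $G_1$ be the union so far, and let $G_2$ be the next block, attached at $z$. Apply Lemma 9 with $f_1=f_{k,v}$ computed in $G_1$ and $f_2=f_{k,z}$ computed in $G_2$. On $E_{G_2}(z)$, the resulting function equals $d_{G_1\cup G_2}(z)\le k$. So, whether or not $z=v$, the resulting function is everywhere at most $f_{k,v}$ computed in $G_1\cup G_2$. The theorem follows by induction. ∎

**Proof of Corollary 2.** For (a) and (b), take $k=\chi'(G)$ in Theorem 1. Theta graphs have no $K_4$ minor. So, by the description of the blocks of $\mathcal G^*$ in [12], every multigraph whose underlying graph lies in $\mathcal G^*$ belongs to $\mathcal C$.

For (c), replace each edge by $q$ parallel edges carrying the same list. The new multigraph lies in $\mathcal C$ and is $p$-edge-colourable, so (a) applies.

For (d), the lower bound is clear. For the upper bound, put $k=\max\{\chi'_\ell(H),\chi'(G)\}$. Start with $H$ and add the other blocks as above, using the choosability form of Lemma 9. ∎

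## 6. A limit on the Alon–Tarsi conclusion

The equality $\chi'_{AT}=\chi'$ does not extend to all planar graphs. It already fails when subdivisions of $K_4$ are allowed as blocks.

Let $H=K_{3,3}-uv$, where $uv$ is an edge. This graph is a subdivision of $K_4$. Form $G$ from three copies of $H$ by joining a new vertex $z$ to the three copies of $u$. Then $G$ is planar and bipartite, and $\chi'(G)=3$.

**Proposition 10.** *This graph satisfies $\chi'_{AT}(G)>3$.*

*Proof.* Suppose $P_G$ contains a monomial with all exponents at most 2. Every monomial of the Vandermonde factor at $z$ has exponent 2 on one of the three edges at $z$. That edge must receive exponent 0 from all other factors.

Consider the corresponding copy of $H$, and let $e,e'$ be its two edges at $u$. It follows that $x_ex_{e'}P_H$ contains a monomial with all exponents at most 2. This polynomial is homogeneous of degree 16 in 8 variables, so the monomial is the product of the squares of all the variables.

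Now apply the automorphism of $H$ that exchanges the two neighbours of $u$. It fixes this monomial and $x_ex_{e'}$. It preserves the product of the Vandermonde factors at the two exchanged vertices, and it fixes the factor at $v$. It negates the factor at each of the three vertices on the side of $u$. Hence it negates $P_H$, so the coefficient of the monomial is zero, a contradiction. ∎

This is the familiar cancellation between even and odd Latin squares of odd order, as in [1]. The graph $G$ is still 3-edge-paintable, by Lemma 8.
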